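\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\def\E{{\mathbb E}}
\def\P{{\mathbb P}}
\def\B{{\mathcal B}}
\def\K{{\mathcal K}}

\title{Instability of bottleneck max fairness:\\ three resources and arbitrarily small loads}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study bottleneck max fairness, the allocation that arises when flows need several resources and each resource is shared fairly by its own scheduler. We show that the natural load condition is not sufficient for stochastic stability. A network with three resources and four classes, in which the allocation is unique in every state, is transient although all its loads are below one. Larger networks are transient at arbitrarily small loads, however the allocation is selected. The load that guarantees stability with $J$ resources decays polynomially in $J$.
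\end{abstract}

\section{Introduction}

The model in this paper comes from systems in which a job needs several resources at once, in proportions that depend on the job. A flow in a software router needs both processor time and bandwidth. A flow in a wireless access network needs backhaul capacity and an amount of air time that depends on its radio conditions. Some rule must decide how the resources are divided among the flows in progress.

Three rules have received most of the attention. Proportional fairness \cite{KMT} maximises the sum of the logarithms of the rates. Dominant resource fairness \cite{DRF} equalises, as far as possible, the shares that the flows get of the resources they need most. {\em Bottleneck max fairness} (BMF) was introduced by Bonald and Roberts \cite{BR} as a refinement of the criterion of Dolev et al.\ \cite{NJC}. It asks that each flow have a fully used resource of which no other flow gets a larger share. Its attraction is that it is {\em decentralised}: it is realised by fair queueing at each resource together with end-to-end windows. Bonald, Roberts and Vitale \cite{BRV} proved that this mechanism converges to BMF for two resources and a fixed set of flows.

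We are concerned with stability when flows arrive at random and leave once served. The natural condition is that the load of every resource is below one. For max-min fairness and proportional fairness this condition is sufficient \cite{DLK,BM,BMPV,Mas}, and dominant resource fairness is a weighted form of max-min fairness. When all flows using a resource have the same requirement for it, BMF is max-min fairness and is therefore stable too. Bonald and Roberts \cite[Section 4.1 of the arXiv version]{BR} state, without proof, that the natural condition gives stability in the Markov model in which they compare the three rules. We are not aware of a proof or a counterexample for BMF with general requirements.

We show that the statement is false for BMF. Our first example has three resources and four classes. BMF allocations need not be unique when there are three or more resources \cite{BR}, but in this example they are, so the instability is not caused by a poor selection. One class consists of very short flows. These flows make the network switch, with hysteresis, between two regimes. Each regime leaves some capacity unused, and the backlog grows with every cycle.

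Our second result shows that no fixed amount of spare capacity removes the problem: there are networks with arbitrarily small loads that are transient under {\em every} selection of BMF allocations. The construction splits a population of flows into many classes, each of which meets a competing population at a separate resource. Equal sharing then gives the competitor almost strict priority, and these priorities can be arranged in a cycle.

Growing oscillations are a familiar cause of instability in multiclass queueing networks \cite{LK,RS}, where they can occur at arbitrarily small loads \cite{Bra}. In bandwidth-sharing networks, instability under the natural condition is known for class priorities \cite{BM} and for size-based scheduling \cite{VBN}. Our examples have neither routing nor built-in priorities. The proofs use fluid limits. As in \cite{RS,Bra}, transience is obtained by iterating one cycle of growth.

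The model is defined in Section \ref{sec:model} and the results are stated in Section \ref{sec:results}. Section \ref{sec:fluid} introduces the fluid limits and gives criteria for stability and transience. The three-resource network is analysed in Section \ref{sec:three} and the networks with small loads in Section \ref{sec:small}. Section \ref{sec:open} lists open problems, including the case of two resources, which we do not settle.

{\bf Basic notation.} For a vector $q$ we write $\|q\|=\sum_i|q_i|$, and $d^+=\max(d,0)$. The convex hull of a set $S$ is $\operatorname{conv}S$. The abbreviation {\em a.e.} refers to Lebesgue measure. We often use the fact that a Lipschitz function has derivative zero a.e.\ on the set where it vanishes.

\section{Model and notation}\label{sec:model}

There are $J$ resources of capacity $1$ and finitely many classes. Flows of class $i$ arrive as a Poisson process of rate $\lambda_i>0$ and have exponential sizes with mean $1/\mu_i$. All arrival processes and sizes are independent. A class-$i$ flow served at rate $\varphi$ uses a share $a_{ij}\varphi$ of resource $j$, where $a_{ij}\ge0$ and $a_i^*=\max_ja_{ij}>0$. The load of resource $j$ is
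$$
\rho_j=\sum_i a_{ij}\lambda_i/\mu_i .
$$

A state is a non-negative vector $q=(q_i)$ of numbers of flows; we allow real values. Let $x_i\ge0$ be the total rate of class $i$, divided equally among its flows. The vector $x$ is {\em feasible} if $\sum_ia_{ij}x_i\le1$ for all $j$. Resource $j$ is a {\em bottleneck} of a class $i$ with $q_i>0$ if
\begin{equation}\label{eq:bn}
\sum_l a_{lj}x_l=1\qquad\text{and}\qquad a_{lj}x_l\,q_i\le a_{ij}x_i\,q_l\quad\text{for all classes } l.
\end{equation}
Denote by $\B(q)$ the set of feasible $x$ for which every non-empty class has a bottleneck. A {\em BMF allocation} is a vector $x\in\B(q)$ with $x_i=0$ whenever $q_i=0$. By \eqref{eq:bn}, empty classes take no share of any bottleneck, so setting their rates to zero turns any $x\in\B(q)$ into a BMF allocation. The map $\B$ is bounded, has a closed graph, and satisfies $\B(cq)=\B(q)$ for $c>0$. Summing \eqref{eq:bn} over $l$ gives
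\begin{equation}\label{eq:share}
x_i\ge\frac{q_i}{a_i^*\|q\|},\qquad x\in\B(q),\ q\ne0.
\end{equation}

For completeness we check that a BMF allocation exists. Scale $q$ so that its positive entries are at least $1$. For $\theta\in[0,2]^J$ put $\varphi_i=\min_{j:a_{ij}>0}\theta_j/a_{ij}$ and $U_j=\sum_ia_{ij}q_i\varphi_i$. By Brouwer's theorem, the map that sends each $\theta_j$ to the point of $[0,2]$ nearest to $\theta_j+1-U_j$ has a fixed point. There $\theta_j>0$, because $\theta_j=0$ forces $U_j=0$. Hence $U_j\le1$, with equality if $\theta_j<2$. If $q_i>0$ and $j$ attains the minimum in $\varphi_i$, then $\theta_j\le U_j\le1$. So $j$ is a bottleneck of $i$ for the rates $x_i=q_i\varphi_i$.

A {\em BMF policy} selects a BMF allocation $x(q)$ in each integer state $q$. The numbers of flows then form a Markov chain $X(t)$, whose $i$-th coordinate increases by one at rate $\lambda_i$ and decreases by one at rate $\mu_ix_i(X(t))$. The chain has bounded jump rates, and it is irreducible by \eqref{eq:share}. We call the network {\em stable} if the chain is positive recurrent.

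\section{Main results}\label{sec:results}

The first subsection concerns a small network near full load, and the second concerns large networks at small loads.

\subsection{Three resources}

Consider resources $0,1,2$ and four classes with the following parameters:
\begin{equation}\label{eq:net}
\begin{array}{c|ccc|cc}
\text{class } i& a_{i0}&a_{i1}&a_{i2}&\lambda_i&\mu_i\\ \hline
A&0.3&1&1&0.5-0.55\,\delta&1\\
B_1&0.2&1&0&0.5-0.45\,\delta&1\\
B_2&0.2&0&1&0.5-0.45\,\delta&1\\
F&1&0&0&0.65/\varepsilon&1/\varepsilon
\end{array}
\end{equation}
The loads are $\rho_0=1-0.345\,\delta$ and $\rho_1=\rho_2=1-\delta$.

\begin{theorem}\label{thm:three}
The network \eqref{eq:net} has a unique BMF allocation in every state. If $0<\delta\le10^{-7}$ and $\varepsilon>0$ is sufficiently small (depending on $\delta$), then $X(\cdot)$ is transient.
\end{theorem}

The proof is given in Section \ref{sec:three}. We have not tried to optimise the bound on $\delta$.

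\subsection{Small loads}

\begin{theorem}\label{thm:small}
For every integer $m\ge32$ there is a network with at most $5000\,m^5$ resources, each with load $6/m$, such that $X(\cdot)$ is transient under every BMF policy. All its classes have the same arrival rate and the same mean flow size.
\end{theorem}

The proof is given in Section \ref{sec:small}. The following elementary bound, proved in Section \ref{sec:stab}, shows that the number of resources has to grow as the load decreases.

\begin{proposition}\label{prop:stable}
If $\sum_ia_i^*\lambda_i/\mu_i<1$, and in particular if $\sum_j\rho_j<1$, then the network is stable under every BMF policy.
\end{proposition}

Let $\rho^*(J)$ be the supremum of those $\rho$ for which every network with at most $J$ resources and all loads at most $\rho$ is stable under every BMF policy. Sufficiency of the natural condition would give $\rho^*(J)=1$. The three results above give the following instead.

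\begin{corollary}\label{cor}
We have $\rho^*(J)<1$ for all $J\ge3$, and $J^{-1}\le\rho^*(J)\le CJ^{-1/5}$ for an absolute constant $C$.
\end{corollary}

\section{Fluid limits}\label{sec:fluid}

\subsection{Fluid sample paths}

A {\em fluid sample path} (FSP) is a Lipschitz function $q(t)\ge0$ such that, for a.e.\ $t$,
\begin{equation}\label{eq:fsp}
q_i'(t)=\lambda_i-\mu_ix_i(t)\ \text{ for all } i,\qquad\text{where } x(t)\in\operatorname{conv}\B(q(t)).
\end{equation}
Any linear inequality that holds on $\B(q(t))$ thus holds for $x(t)$.

Fix a BMF policy and consider the martingales
$$
M_i(t)=X_i(t)-X_i(0)-\int_0^t\bigl(\lambda_i-\mu_ix_i(X(s))\bigr)\,ds .
$$
They have unit jumps at bounded rates. By Doob's inequality, for each $T$ there is a constant $C_T$, independent of the initial state, such that
\begin{equation}\label{eq:doob}
\P\Bigl(\sup_{t\le Tr}\|M(t)\|>\sigma r\Bigr)\le\frac{C_T}{\sigma^2r},\qquad \sigma,r>0.
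\end{equation}

\begin{lemma}\label{lem:limit}
Consider a sequence of realisations of $X(\cdot)$ with $r=\|X(0)\|\to\infty$ and $\sup_{t\le Tr}\|M(t)\|/r\to0$. Along a subsequence, $X(rt)/r$ converges uniformly on $[0,T]$ to an FSP.
\end{lemma}

\begin{proof}
The scaled paths are within $o(1)$ of uniformly Lipschitz functions, so a subsequence has a Lipschitz limit $q(\cdot)$. Let $t<T$ be a point of differentiability of $q$, and let $O$ be a closed convex neighbourhood of $\operatorname{conv}\B(q(t))$. Since $\B$ is bounded, scale invariant and has a closed graph, $x(X(rs))\in O$ for $s\in[t,t+h]$ when $h$ is small and $r$ is large. Average over $s$, and let $r\to\infty$ and then $h\downarrow0$. This gives $q_i'(t)=\lambda_i-\mu_ix_i$ with $x\in O$. As $O$ is arbitrary, \eqref{eq:fsp} holds.
\end{proof}

\subsection{Stability: Proof of Proposition \ref{prop:stable}}\label{sec:stab}

We use the maximal-ratio Lyapunov function, as in Shneer and Stolyar \cite[Section 5.2]{SS}. Put $p_i=a_i^*\lambda_i/\mu_i$, $p=\sum_ip_i<1$ and $V(q)=\max_iq_i/p_i$. Then $\|q\|\le pV(q)$. If $q\ne0$ and $i$ attains the maximum, \eqref{eq:share} gives $\mu_ix_i\ge\lambda_i/p$. Along an FSP we therefore have $V'\le-(1/p-1)\min_i\lambda_i$ a.e.\ while $V>0$. So there is $T$ such that $q(T)=0$ whenever $\|q(0)\|=1$.

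By \eqref{eq:doob} and Lemma \ref{lem:limit}, $\|X(rT)\|/r\to0$ in probability as $r=\|X(0)\|\to\infty$. The arrivals are Poisson, so these variables are uniformly integrable and $\E\|X(rT)\|/r\to0$. It is standard \cite{RS} that $\limsup_{r\to\infty}\E\|X(rT)\|/r<1$ implies positive recurrence. \qed

\subsection{Transience}

Call two classes {\em twins} if they have the same $\lambda$ and $\mu$ and the following holds. Whenever one of them, say $i$, uses a resource $j$, and $i'$ denotes the other, either
\begin{itemize}
\item[(a)] $a_{i'j}=a_{ij}$; or
\item[(b)] $a_{i'j}=0$, and there is a resource $j'$ whose requirements are those of $j$ with $i$ and $i'$ interchanged.
\end{itemize}

\begin{lemma}\label{lem:twins}
If $i,i'$ are twins, $q_i>0$, $q_i\ge q_{i'}$ and $x\in\B(q)$, then $x_i\ge x_{i'}$.
\end{lemma}

\begin{proof}
Let $j$ be a bottleneck of $i$. In case (a), use \eqref{eq:bn} with $l=i'$. In case (b), $j$ is saturated and the usage of $j'$ is at most $1$, so $a_{ij}(x_i-x_{i'})\ge0$.
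\end{proof}

Fix a partition of the classes into groups of pairwise twins. A state is {\em balanced} if it is constant on each group, and an FSP is balanced if all its states are. Let $\Sigma$ be the set of balanced states with $\|q\|=1$. Interiors below are relative to $\Sigma$.

\begin{lemma}\label{lem:transient}
Let $\K\subset\Sigma$ be compact with non-empty interior, and let $T<\infty$. Suppose that for every balanced FSP on $[0,T]$ with $q(0)\in\K$ there is $t\le T$ such that $q(\cdot)\ne0$ on $[0,t]$, $\|q(t)\|>1$, and $q(t)/\|q(t)\|$ lies in the interior of $\K$. Then $X(\cdot)$ is transient under every BMF policy.
\end{lemma}

\begin{proof}
Let $\pi q$ be obtained from $q$ by averaging within groups, and let $\Delta(q)$ be the largest difference between two coordinates in one group. Call $q\neq0$ {\em $\sigma$-good} if $\pi q/\|q\|\in\K$ and $\Delta(q)\le\sqrt\sigma\,\|q\|$. Write $r=\|X(0)\|$, and let $H_\sigma$ be the event that $\sup_{t\le Tr}\|M(t)\|\le\sigma r$.

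By Lemma \ref{lem:twins}, the difference of two twin coordinates has non-positive drift while it is positive. Applying this from the last time it was non-positive (or from time $0$), we obtain on $H_\sigma$
\begin{equation}\label{eq:imb}
\Delta(X(t))\le\Delta(X(0))+1+2\sigma r,\qquad t\le Tr.
\end{equation}

We claim that there is $\sigma_0>0$ with the following property. If $X(0)$ is $\sigma_0$-good, $r\ge1/\sigma_0$ and $H_{\sigma_0}$ occurs, then at some time $t\le Tr$, before any visit to $0$,
\begin{equation}\label{eq:return}
\|X(t)\|\ge(1+\sigma_0)r,\qquad \pi X(t)/\|X(t)\|\in\K.
\end{equation}
If not, take realisations that violate this property with $\sigma_0\to0$. By Lemma \ref{lem:limit}, a subsequence of their scaled versions converges uniformly to an FSP. This FSP starts in $\K$ and is balanced by \eqref{eq:imb}. The hypothesis of the lemma and uniform convergence then give the property for all late terms of the subsequence, a contradiction.

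Choose $\sigma\in(0,\sigma_0]$ with $\sqrt\sigma+3\sigma\le(1+\sigma_0)\sqrt\sigma$. If $X(0)$ is $\sigma$-good, $r\ge1/\sigma$ and $H_\sigma$ occurs, then by \eqref{eq:imb} the first state satisfying \eqref{eq:return} is again $\sigma$-good. Iterating with the strong Markov property and \eqref{eq:doob}, we see that the probability of ever visiting $0$ is at most
$$
\sum_{n\ge0}\frac{C_T}{\sigma^2r(1+\sigma_0)^n}.
$$
Since $\K$ has interior points, there are $\sigma$-good integer states with $r$ arbitrarily large. For these the bound is less than one, so the irreducible chain is transient.
\end{proof}

\section{Three resources}\label{sec:three}

In this section we consider the network \eqref{eq:net}. We describe its allocation and its FSPs, and then prove Theorem \ref{thm:three}.

\subsection{The allocation}

\begin{lemma}\label{lem:unique}
In every real state the BMF allocation is unique.
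\end{lemma}

\begin{proof}
Write $q_c,x_c$ for the quantities of class $B_c$, $c=1,2$, and $\varphi_i=x_i/q_i$ for non-empty classes. The classes other than $F$ use
$$
U=0.3x_A+0.2(x_1+x_2)\le0.3x_A+0.4(1-x_A)\le0.4
$$
of resource $0$. So this resource is saturated exactly when $q_F>0$. In that case $x_F\ge0.6$, and $\theta=\varphi_F$ is the largest share of resource $0$ held by any flow. If $q_F=0$, put $\theta=\infty$. We claim that the non-empty classes satisfy
\begin{equation}\label{eq:rates}
x_A=q_A\min\Bigl\{\frac{\theta}{0.3},\frac1{q_A+\max(q_1,q_2)}\Bigr\},\qquad
x_c=\min\Bigl\{\frac{q_c\theta}{0.2},\,1-x_A\Bigr\}.
\end{equation}
Both terms in the second formula are upper bounds for $x_c$, and the bottleneck of $B_c$ makes one of them tight. For the first formula, note that $\varphi_c\ge\varphi_A$ when both classes are non-empty, whichever resource is the bottleneck of $B_c$. Hence $(q_A+q_c)\varphi_A\le1$, and both terms are again upper bounds. If the bottleneck of $A$ is resource $0$, the first is tight. If it is resource $c$, all flows there have rate $\varphi_A$, and the second is tight.

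It remains to show that $\theta$ is determined when $q_F>0$. It solves $q_F\theta+U(\theta)=1$. Replace a solution $\theta$ by $(1+s)\theta$ with $s>0$. By \eqref{eq:rates}, $x_A$ increases by an amount in $[0,s]$, so each $x_c$ decreases by at most $s$ and $U$ decreases by at most $0.4s$. But $q_F\theta$ increases by at least $0.6s$. Thus there cannot be two solutions.
\end{proof}

Since $\B$ has a closed graph, the allocation is continuous on the set of strictly positive states.

The classes $B_1,B_2$ are twins, and we take the groups $\{A\},\{B_1,B_2\},\{F\}$. In a balanced state with $q_A>0$ and $q_B=q_1=q_2>0$, write $x_B=x_1=x_2$ and
$$
W=q_A+q_B,\qquad y=\frac{q_B}{W},\qquad f=\frac{q_F}{W},\qquad d=f-\frac{7+2y}{3},\qquad w=1-x_A-x_B .
$$
Thus $\|q\|=W(1+y+f)$, and $w$ is the unused capacity of each of the resources $1$ and $2$.

\begin{lemma}\label{lem:alloc}
In such a state, every $x\in\B(q)$ satisfies the following.
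\begin{itemize}
\item[(i)] If $f\le2$, then $w=0$ and $x_B=y$.
\item[(ii)] $y-w\le x_B\le 3y/(2+y)$.
\item[(iii)] $w=d^+/(1+y+f)$. Also $x_F\ge f/(1+y+f)$, with equality if $d\ge0$.
\end{itemize}
\end{lemma}

\begin{proof}
By \eqref{eq:rates}, $x_A=(1-y)\min\{\theta W/0.3,1\}$ and $x_B=\min\{y\theta W/0.2,1-x_A\}$. If $\theta W\ge0.3$, then $x_A=1-y$ and $x_B=y$. This covers $f\le2$, because $\theta W=x_F/f\ge0.6/f$ when $f>0$, and proves (i). If $\theta W<0.3$, then $x_B/x_A\le1.5y/(1-y)$, and $x_A+x_B\le1$ gives $x_B\le3y/(2+y)$. Since $y\le3y/(2+y)$ and $x_A\le1-y$ always hold, (ii) follows.

Dividing resource $0$ equally among all flows gives
$$
x_F=\frac f{1+y+f},\qquad x_A+x_B=\frac{10+5y}{3(1+y+f)}=1-\frac d{1+y+f}.
$$
If $d\ge0$ this is feasible, and so it is the BMF allocation. Conversely, if $w>0$, then resource $0$ is the bottleneck of every class, so it is divided equally and $d>0$. The lower bound on $x_F$ is \eqref{eq:share}.
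\end{proof}

\subsection{FSP properties}

Consider a balanced FSP while $q_A,q_B>0$. Change time by $d\tau=dt/W$ and denote $d/d\tau$ by a dot. From \eqref{eq:fsp}, a.e.,
\begin{equation}\label{eq:ode}
\dot W/W=w-\delta,\qquad
\dot y=\tfrac12-x_B-yw+\delta(y-0.45),\qquad
\varepsilon\dot f=0.65-x_F-\varepsilon f(w-\delta).
\end{equation}
In particular $|\dot y|\le2$. By Lemma \ref{lem:alloc}(iii), $x_F\ge5/7>0.65$ when $f\ge5$. So, for small $\varepsilon$, an FSP that starts with $f\le5$ keeps $f\le5$, and we assume this from now on. Put
$$
z=y+10\varepsilon f,\qquad\text{so that}\quad 0\le z-y\le50\varepsilon .
$$

When $f>0$, the FSP is continuously differentiable and resource $0$ is saturated, so that $x_F=0.7+0.3w-0.1x_B$. Hence
\begin{equation}\label{eq:fz}
\varepsilon\dot f=0.1\bigl(x_B-\tfrac12\bigr)-0.3w-\varepsilon f(w-\delta),\qquad
\dot z=\delta(z-0.45)-(3+z)w .
\end{equation}
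When $d\ge0$, Lemma \ref{lem:alloc}(iii) also gives
\begin{equation}\label{eq:fd}
\varepsilon\dot f=\frac{0.35}{1+y+f}\Bigl(\frac{25y-10}{21}-d\Bigr)-\varepsilon f(w-\delta).
\end{equation}
A.e.\ on the set where $f=0$ we have $\dot f=0$ and hence $x_F=0.65$. Feasibility at resource $0$ and Lemma \ref{lem:alloc}(i) then give
\begin{equation}\label{eq:f0}
z=y\le\tfrac12\quad\text{and}\quad \dot z\ge\delta(z-0.45)\qquad\text{a.e.\ on }\{f=0\}.
\end{equation}

\subsection{Proof of Theorem \ref{thm:three}}

Uniqueness is Lemma \ref{lem:unique}. For transience we apply Lemma \ref{lem:transient} with
$$
\K=\{q\in\Sigma:\ |y-0.47|\le10^{-3},\ f\le10^{-3}\}.
$$
We will follow one cycle. First $y$ rises to $1/2$ while class $F$ is empty. Then $F$ builds up and $y$ falls to about $2/5$, while resources $1$ and $2$ are underused. Then $F$ empties again. Put $\eta=10^{-4}$. Throughout, $\varepsilon$ is sufficiently small given $\delta$ and $\eta$; in particular $50\varepsilon\le\eta$.

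{\em Step 1: $y$ rises.} Suppose that initially $0.39\le y\le0.48$ and $f\le1$. As long as $f\le2$, Lemma \ref{lem:alloc}(i) and \eqref{eq:ode} give
$$
\dot y=(1-\delta)(y_\infty-y),\qquad y_\infty=\frac12+\frac{0.05\,\delta}{1-\delta},
$$
and \eqref{eq:fz} gives $\varepsilon\dot f=0.1(y-\frac12)+\varepsilon\delta f$ when $f>0$. It takes time at least $0.005$ for $y$ to reach $0.49$, and until then $\varepsilon\dot f\le-0.001+2\varepsilon$ when $f>0$. So $f$ reaches $0$ first. It stays there while $y\le\frac12$, because then $\dot f\le\delta f$ a.e. Solving the equation for $y$, we find that $(y,f)=(\frac12,0)$ at a time $\tau_1\le2\log(4/\delta)$.

{\em Step 2: class $F$ builds up.} Let $\tau_2$ be the first time after $\tau_1$ at which $d=0$. On $[\tau_1,\tau_2]$ we have $w=0$. By \eqref{eq:fz} and \eqref{eq:f0}, $z\ge\frac12+0.05\,\delta(\tau-\tau_1)$ there. Hence $f>0$ a.e., by \eqref{eq:f0} again, and $\dot z=\delta(z-0.45)$. Lemma \ref{lem:alloc}(ii) gives $x_B\ge y\ge z-50\varepsilon$, so
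$$
\varepsilon\dot f\ge0.005\,\delta(\tau-\tau_1)-5\varepsilon .
$$
If $\tau_2>\tau_1+1$, this yields $f(\tau_1+1)\ge\delta/(400\varepsilon)-5>5$, which is impossible. Thus $\tau_2\le\tau_1+1$ and $0.5\le z(\tau_2)\le0.51$.

{\em Step 3: $y$ falls and capacity is lost.} Let $\tau_3$ be the first time after $\tau_2$ at which $z=0.4+2\eta$. Until then $y\ge0.4+\eta$. Whenever $0\le d\le\eta$, equation \eqref{eq:fd} and the bound $1+y+f\le7$ give
$$
\varepsilon\dot d\ge\frac{0.35}{7}\cdot\frac{4\eta}{21}-7\varepsilon\ge\frac\eta{200}.
$$
So $d$ reaches $\eta$ within time $200\varepsilon$ and then stays at or above $\eta$ until $\tau_3$. Once $d\ge\eta$ we have $w\ge\eta/7$, and \eqref{eq:fz} gives $\dot z\le\delta-3\eta/7\le-\eta/7$. It follows that $z\le0.52$ on $[\tau_2,\tau_3]$ and that $\tau_3-\tau_2\le1/\eta$. Integrating the equation for $z$,
\begin{equation}\label{eq:waste}
\int_{\tau_2}^{\tau_3}w\,d\tau\ge\frac14\Bigl(0.1-2\eta-\frac{0.05\,\delta}{\eta}\Bigr)>0.02 .
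\end{equation}

{\em Step 4: class $F$ empties.} Let $\tau_4$ be the first time after $\tau_3$ at which $f=0$. Until then \eqref{eq:fz} gives $\dot z\le-0.04\,\delta$. So within time $75\eta/\delta$ either $\tau_4$ occurs or $z$ reaches $0.4-\eta$. In the second case $y\le0.4-\eta$ from then until $\tau_4$. The function $3y/(2+y)$ equals $\frac12$ at $y=0.4$ and has slope at least $1$ on $[0,0.4]$. Lemma \ref{lem:alloc}(ii) therefore gives $x_B\le\frac12-\eta$, and \eqref{eq:fz} gives $\varepsilon\dot f\le-\eta/20$. So $\tau_4$ occurs within a further time $100\varepsilon/\eta$. In both cases
$$
\tau_4-\tau_3\le75\eta/\delta+1,\qquad 0.39\le y(\tau_4)\le0.41 .
$$

{\em Step 5: return.} By Step 1, started at $\tau_4$, we have $(y,f)=(0.47,0)$ at a time $\tau_5\le\tau_4+2\log(4/\delta)$. After normalisation this is an interior point of $\K$. Since $\delta\le10^{-7}$,
$$
\delta\tau_5\le75\eta+\delta\bigl(4\log(4/\delta)+2+1/\eta\bigr)<0.01 .
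$$
By \eqref{eq:ode} and \eqref{eq:waste}, $W$ has grown by a factor of at least $e^{0.01}$. The norm $W(1+y+f)$ of the final state is therefore at least $e^{0.01}\cdot1.47/1.472>1$.

Throughout the cycle, $0.39\le y\le0.52$ and $e^{-\delta\tau}\le W/W(0)\le e^{\tau}$. So $q_A$ and $q_B$ stay positive, and the cycle takes an amount of the original time that is bounded uniformly over all balanced FSPs starting in $\K$. Lemma \ref{lem:transient} applies. \qed

\section{Small loads: Proof of Theorem \ref{thm:small}}\label{sec:small}

\subsection{The network and its allocations}

Put
$$
L=2m+2,\qquad G=1000\,m^3,\qquad \alpha=\frac4m\le\frac18,\qquad \beta=\frac1{5m}.
$$
There are $L$ {\em stages}, indexed modulo $L$. Stage $k$ consists of the classes $(k,c)$, $1\le c\le2G$, each with arrival rate $\alpha/(2G)$ and mean size $1$. We call $k+1,\dots,k+m$ the {\em successors} of $k$, and $k-m,\dots,k-1$ its {\em predecessors}. For each stage $k$, each successor $l$ of $k$ and each $c$, there is a resource $(k,l,c)$. Every class of stage $k$ has requirement $1$ for it, the class $(l,c)$ has requirement $G$, and no other class uses it. There are $2GLm\le5000\,m^5$ resources, each with load $3\alpha/2=6/m$.

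The classes of a stage are pairwise twins, and we take the stages as groups. From now on states are balanced, and $q_k$, $x_k$ denote totals over stage $k$. Thus $q_k'=\alpha-x_k$ along an FSP. Averaging the capacity constraints over $c$ gives
\begin{equation}\label{eq:cap}
x_k+x_l/2\le1\qquad\text{for every successor $l$ of $k$.}
\end{equation}

\begin{lemma}\label{lem:types}
Let $x\in\B(q)$ and $q_l>0$. Then at least one of the following holds.
\begin{itemize}
\item[(S)] For some successor $n$ of $l$, $\ x_l+x_n/2=1$ and $Gx_nq_l\le x_lq_n$. In this case $x_l\ge1/2$, and $x_l\ge2/3$ if $Gq_l\ge q_n$.
\item[(P)] For some predecessor $k$ of $l$, $\ x_k+x_l/2=1$ and $x_kq_l\le Gx_lq_k$. In this case $q_k\ge q_l/(2G)$, and $x_l\ge2/3$ if $x_k\le2/3$.
\end{itemize}
\end{lemma}

\begin{proof}
By Lemma \ref{lem:twins}, the classes of a non-empty stage have equal rates. Take a bottleneck of a class of stage $l$. If it is $(l,n,c)$ and $q_n>0$, then \eqref{eq:bn} gives the two relations in (S). If it is $(l,n,c)$ and $q_n=0$, then \eqref{eq:bn} gives $x_l=1$, so $x_n=0$ by \eqref{eq:cap}, and the two relations again hold. If it is $(k,l,c)$, summing the inequalities in \eqref{eq:bn} over the classes of stage $k$ gives the two relations in (P). The remaining statements follow from these relations, since all stage rates are at most $1$.
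\end{proof}

In case (P) we say that $k$ {\em holds back} $l$.

\subsection{One step of growth}

Let $\kappa>0$ be sufficiently small, depending on $m$. Let $\K_k$ be the set of $q\in\Sigma$ such that
\begin{equation}\label{eq:cone}
q_l+\frac1m\sum_{i=k}^{l-1}q_i\ge\beta\|q\|\quad\text{for } l=k,\dots,k+m,\qquad q_l\le\kappa\|q\|\quad\text{for all other } l .
\end{equation}
The set $\K=\bigcup_k\K_k$ is compact and has non-empty interior. We verify the hypothesis of Lemma \ref{lem:transient} with $T=4$. By symmetry we may consider a balanced FSP with $q(0)\in\K_0$, and we number the stages $0,\dots,2m+1$. We will show that stage $0$ empties while its $m$ successors receive almost no service.

On $[0,4]$ each $q_l$ is at most $1+4\alpha\le2$ and decreases at rate at most $1$. Also $q_0(0)\ge\beta$. Put
$$
Q=\max_{1\le l\le m}q_l,\qquad u=2(1-x_0).
$$
By \eqref{eq:cap}, $x_l\le u$ for $1\le l\le m$.

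{\em Phase 1.} Let $t_1$ be the first time at which $Gq_0\le Q$. Then $t_1\ge\beta-2/G>\beta/2$. Consider a state with $Gq_0\ge Q$ in which
\begin{equation}\label{eq:clean1}
q_l<q_0/(2G)\qquad\text{for all } l\ge m+1,
\end{equation}
and let $x\in\B(q)$. By \eqref{eq:clean1} and Lemma \ref{lem:types}, no stage holds back stage $0$. So (S) holds for stage $0$, with $x_n=u$, and
\begin{equation}\label{eq:ph1}
x_0\ge\frac23,\qquad x_l\le u\le\min\Bigl\{\frac23,\frac{Q}{Gq_0}\Bigr\}\quad\text{for }1\le l\le m .
\end{equation}
Let $l$ be the first non-empty stage among $m+1,\dots,2m+1$, if there is one. Only a stage in $\{1,\dots,m\}$ can hold it back, so $x_l\ge1/2$ by \eqref{eq:ph1} and Lemma \ref{lem:types}. Consequently the function $R=\sum_{i=m+1}^{2m+1}2^{-i}q_i$ satisfies
\begin{equation}\label{eq:R}
R'\le2^{-l}(2\alpha-1/2)\le-2^{-L-1}
\end{equation}
at a.e.\ time before $t_1$ at which $R>0$ and \eqref{eq:clean1} holds.

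Now $R(0)\le\kappa$, and $q_0\ge\beta/2$ on $[0,\beta/2]$. If $2^L\kappa<\beta/(4G)$, it follows that \eqref{eq:clean1} holds throughout $[0,\beta/2]$ and that $R$ reaches $0$ in this interval. Condition \eqref{eq:clean1} holds near every state with $R=0$ and $q_0>0$, so by \eqref{eq:R} the function $R$ then stays at $0$ until $t_1$. Thus \eqref{eq:ph1} is valid a.e.\ on $[0,t_1]$.

In particular $q_0'\le-1/2$, so $t_1\le2$ and $q_0(t)\ge(t_1-t)/2$. Using $Q\le2$, the inequality $\min(1,s)\le\sqrt s$, and $t_1\ge1/(10m)$, we get
\begin{equation}\label{eq:service}
\int_0^{t_1}x_l\,dt\le\int_0^{t_1}\sqrt{\frac4{G(t_1-t)}}\,dt=t_1\sqrt{\frac{16}{Gt_1}}\le\frac{0.4\,t_1}{m},\qquad1\le l\le m .
\end{equation}
Hence $q_l(t_1)\ge0.36/m^2$ for these $l$, and $0<q_0(t_1)=Q(t_1)/G\le2/G$.

{\em Phase 2.} We claim that $q_0$ reaches $0$ at a time $t_2\le t_1+8/G$, and that the stages $m+2,\dots,2m+1$ stay empty until then. On $[t_1,t_1+8/G]$ we have $q_1\ge0.36/m^2-8/G\ge2/G$. Consider the initial part of this interval on which
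\begin{equation}\label{eq:clean2}
q_l<q_0/(2G)\qquad\text{for all } l\ge m+2 .
\end{equation}
These stages are the predecessors of stage $0$. So (S) holds for stage $0$, and $q_0'\le\alpha-1/2\le-1/4$. As $Q$ decreases at rate at most $1$, we keep
$$
Gq_0\le Q\qquad\text{and}\qquad q_0\le2/G\le q_1\le Q .
$$

Fix such a state and $x\in\B(q)$, and choose $n\in\{1,\dots,m\}$ with $q_n=Q$. By \eqref{eq:clean2}, no stage numbered $m+2$ or higher holds back stage $1$ or stage $n$. Stage $m+1$ is a predecessor of neither. We first show that $u\ge2/3$, by considering the three possibilities for stage $n$.
\begin{itemize}
\item If (S) holds for $n$, then $u\ge x_n\ge2/3$, because $GQ\ge2$.
\item If stage $0$ holds back $n$, then $x_0Q\le Gx_nq_0\le x_nQ$. So $x_n\ge x_0$ and $u=x_n\ge2/3$.
\item If a stage $k\in\{1,\dots,m\}$ holds back $n$, then $1=x_k+x_n/2\le3u/2$.
\end{itemize}
For stage $1$, either (S) holds and $Gq_1\ge2$, or stage $0$ holds it back and $x_1=u$. In both cases $x_1\ge2/3$. By \eqref{eq:cap}, $x_l\le2/3$ for $2\le l\le m+1$.

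As in Phase 1, the first non-empty stage among $m+2,\dots,2m+1$ now has rate at least $1/2$. Hence $\sum_{i=m+2}^{2m+1}2^{-i}q_i$ is non-increasing, and it is zero at $t_1$. So \eqref{eq:clean2} can fail only when $q_0=0$. Since $q_0(t_1)\le2/G$ and $q_0'\le-1/4$, the claim follows.

{\em The state at time $t_2$.} Only the stages $1,\dots,m+1$ can be non-empty at $t_2$, and $t_2\ge q_0(0)\ge\beta$. By \eqref{eq:service},
\begin{equation}\label{eq:gain}
q_l(t_2)-q_l(0)\ge\frac{4t_2}{m}-\frac{0.4\,t_1}{m}-\frac8G\ge\frac{3t_2}{m},\qquad1\le l\le m .
\end{equation}
The total arrival rate is $L\alpha\le9$. So, for small $\kappa$,
$$
1<1-(m+1)\kappa-q_0(0)+3t_2\le\|q(t_2)\|\le1+9t_2 .
$$

Consider the first inequality in \eqref{eq:cone}, with $k=0$ and $1\le l\le m$. Between times $0$ and $t_2$ its left side increases by at least $3t_2/m-q_0(0)/m\ge2t_2/m$, by \eqref{eq:gain}. Its right side increases by at most $9\beta t_2=1.8\,t_2/m$. So it is strict at $t_2$. Since $q_0(t_2)=0$, it then coincides with the corresponding inequality for $k=1$. For $k=1$ and $l=m+1$, the left side is at least $\|q(t_2)\|/m>\beta\|q(t_2)\|$. All other stages are empty. Therefore $q(t_2)/\|q(t_2)\|$ is an interior point of $\K_1$. Finally, $q_0>0$ on $[0,t_2)$ and $t_2\le4$. Lemma \ref{lem:transient} applies, and Theorem \ref{thm:small} follows. \qed

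\section{Open problems}\label{sec:open}

The natural condition is sufficient with one resource, by Proposition \ref{prop:stable}, and insufficient with three, by Theorem \ref{thm:three}. We do not know what happens with two resources, the case treated numerically in \cite{BR}. The network \eqref{eq:net} relies on the inequalities $0.2<0.3<2\cdot0.2$ between the requirements for resource $0$, and so on having two copies of class $B$. We see no substitute for this with two resources, and we expect that $\rho^*(2)=1$.

It would also be of interest to find the true order of $\rho^*(J)$, which Corollary \ref{cor} places between $J^{-1}$ and $J^{-1/5}$.

\end{document}
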